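\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\FN}{\mathrm{FN}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\ep}{\epsilon}

\title{Reduced order prediction of extreme water waves with vanishing error rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the forecasting of extreme waves in a unidirectional Gaussian sea governed by the Nonlinear Schr\"odinger equation (NLS) or its modified form (MNLS). Existing reduced order predictors have only empirically measured error rates. Here we fix the height of the extreme wave and the prediction window, and let the background amplitude $\ep$ decrease, so that the event becomes rare while its dynamics stay nonlinear. We construct a predictor that takes $m$ linear measurements of the field and applies a bounded number of precomputed quadratic tests. Its false positive and false negative rates are both at most $C(\ep+e^{-cm^2})$. This holds for every height and window for NLS and for spectrally truncated MNLS, and on the nonlinear time scale for the full MNLS. The most likely precursor need not be unique or nondegenerate. In the same limit, prediction from any fixed bank of Gabor coefficients has one error rate tending to one. For NLS and almost every lead time, no scheme with $m$ adaptive linear measurements has total error below $e^{-Cm^2}$, so our number of measurements is optimal up to a constant factor.
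\end{abstract}

\section{Introduction}

A warning system for extreme waves is useful only if it misses few of them and if most of its alarms are real. These demands become harder to reconcile as the event becomes rarer, because the fields that almost produce an extreme wave greatly outnumber those that do.

Cousins and Sapsis \cite{CS} showed that nonlinear focusing has a low-dimensional trigger and derived two forecasts from it. One detects wave groups and looks up their focused amplitude. The other monitors a single Gabor coefficient. In MNLS simulations these schemes had false negative rates of $0$ and $5.9\%$, and false positive rates of $21.3\%$ and $25.5\%$. Later work treated directional seas \cite{FS} and learned precursors from data \cite{GS}. Zolman et al.\ \cite{Z} combine sensitivity-balanced filters with a nonlinear classifier and report a true positive rate of $92.7\%$ for MNLS. These assessments are all empirical. Asymptotically optimal prediction has been studied in a different, heavy-tailed setting \cite{BS}.

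A second line of work concerns the probability of the event. Dematteis, Grafke and Vanden-Eijnden \cite{DGV} computed the most likely initial condition leading to an extreme wave, called the instanton, and proposed it for early detection. Large deviation principles have been proved for weakly nonlinear waves \cite{GGKS,BGMS}. The second-order reliability method obtains sharp probabilities by replacing the boundary of the event with a quadric at the instanton \cite{Br,STGS,KK}. It assumes a nondegenerate instanton, or a nondegenerate manifold of them \cite{SGG}. We know of no proof of this assumption for strongly nonlinear waves.

Here we combine the two approaches and prove three results.
\begin{itemize}
\item A predictor with $m$ measurements has both error rates at most $C(\ep+e^{-cm^2})$, where $\ep$ is the amplitude of the sea. It locates the crest in space and time to within $O(\ep^2)$ (Theorem~\ref{t:main}).
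\item Neither scheme of \cite{CS} has vanishing error rates (Theorem~\ref{t:fixed}).
\item For NLS, the dependence on $m$ is optimal among all adaptive linear measurements and all decision rules (Theorem~\ref{t:lower}).
\end{itemize}
The strategy of identifying a group and consulting a table comes from \cite{CS}, the use of instantons from \cite{DGV}, and the quadratic boundary from \cite{Br}. Splitting off the kernel of a degenerate Hessian is classical for Gaussian integrals \cite{ER}. To our knowledge, the error guarantees and both impossibility results are new.

\section{Envelope Equations and Forecast Errors}

We work on a circle of length $2\pi/\Delta$, with wavenumbers $k\in\Delta\mathbb Z$, in the frame moving at the group velocity. The NLS and MNLS \cite{Dy} equations for the envelope are
\begin{align}
&u_t+\tfrac i8u_{xx}+\tfrac i2|u|^2u=0,\label{nls}\\
&u_t+\tfrac i8u_{xx}-\tfrac1{16}u_{xxx}+\mathcal N(u)=0,\qquad
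\mathcal N(u)=\tfrac i2|u|^2u+\tfrac32|u|^2u_x+\tfrac14u^2\bar u_x-\tfrac i2u|\partial_x||u|^2.\label{mnls}
\end{align}
The initial field is
\[
u_0(x)=\sum_k\sqrt{S_k}\,z_ke^{ikx},\qquad S_k=\frac{\Delta}{\sigma\sqrt{2\pi}}e^{-k^2/2\sigma^2},\qquad z=\ep\xi,
\]
where the real and imaginary parts of the $\xi_k$ are independent standard normals. This is the spectrum of \cite{CS}. As in \cite{DGV}, the coefficients are Gaussian rather than of fixed modulus.

Fix a height $H>0$ and a window $W=I\times[t_A,t_B]$, where $I$ is a closed arc or the whole circle and $0<t_A\le t_B$. For $s=(x,t)$ put
\[
g(s,z)=|u(x,t)|,\qquad M(z)=\max_{s\in W}g(s,z),\qquad A=\{M\ge H\}.
\]
A predictor is described by the set $B$ of fields on which it raises an alarm. Its error rates are
\[
\FN=\frac{\PP(A\setminus B)}{\PP(A)},\qquad \FP=\frac{\PP(B\setminus A)}{\PP(B)},
\]
with $\FP=0$ if $\PP(B)=0$. These are the single-forecast versions of the rates in \cite{CS}.

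Let $\Pi_K$ be the projection onto $|k|\le K$. We treat three cases:
\begin{enumerate}
\item[(a)] NLS, for any $H$ and $W$.
\item[(b)] MNLS with $\mathcal N(u)$ replaced by $\Pi_{K_0}\mathcal N(\Pi_{K_0}u)$, for any $K_0$, $H$ and $W$. The modes $|k|\le K_0$ obey the Fourier--Galerkin equations and the others propagate linearly.
\item[(c)] The full MNLS, for $H^2t_B\le c_0$, where $c_0=c_0(\sigma,\Delta)>0$.
\end{enumerate}
Positive constants $c,C$ may depend on the equation, $\sigma$, $\Delta$, $H$ and $W$, but not on $\ep$ or $m$.

Let $\HH=\ell^2$, with inner product $\langle f,z\rangle=\Re\sum\bar f_kz_k$ and norm $|z|$. The random vector $z$ lies in the larger space $X$ with norm $\|z\|^2=\sum|z_k|^2/(1+k^2)$. Closed balls of $\HH$ are compact in $X$.

A \emph{filter} is a vector $f\in\HH$ for which $\langle f,\cdot\rangle$ is continuous on $X$, and the number $\langle f,z\rangle$ is one \emph{measurement}. We call the filter \emph{smooth} if its measurement equals $\Re\int\bar wu_0\,dx$ for an entire periodic function $w$. Fourier modes and periodized Gabor functions give smooth filters. We write $\nabla$ for the $\HH$-gradient in $z$, and $D_z^2g[h]$ for the second derivative in the direction $h$. The following lemma is proved in Appendix~\ref{a:flow}.

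\begin{lemma}\label{l:flow}
There is an open, translation invariant set $\Omega\subset X$ containing $\{|z|\le H/\sqrt{S_0}\}$ on which $u(x,t)$ is a smooth function of $(x,t,z)$ for $t$ near $[t_A,t_B]$. In cases (a) and (b), $\Omega=X$. Wherever $g>0$:
\begin{enumerate}
\item[(i)] $|D_z^2g[h]-D_z^2g[\Pi_Kh]|\le Ce^{-cK^2}\|h\|^2$, locally uniformly;
\item[(ii)] $\nabla g$, $\nabla g_x$ and $\nabla g_t$ are linearly independent;
\item[(iii)] $\nabla g$ is not a smooth filter.
\end{enumerate}
\end{lemma}

In case (c) we set $M=\infty$ outside $\Omega$. The next section shows that this set is negligible.

\section{Structure of the Most Likely Triggers}\label{s:chart}

Let $r=\min\{|z|:z\in A\}$. The constant initial field of modulus $H$ shows that $r\le H/\sqrt{S_0}$, and $r>0$ by continuity. A minimizer $z^*$ is an \emph{instanton}. A point $s^*\in W$ with $g(s^*,z^*)=H$ is a \emph{crest} of $z^*$. The pairs $(s^*,z^*)$ form a compact set $\mathcal C\subset W\times X$.

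By translation invariance, $g<H$ for $|z|<r$, for all $x$ on the circle and all $t\in[t_A,t_B]$. Consequently
\begin{equation}\label{EL}
g_x=0\quad\text{and}\quad z^*=\lambda\nabla g\ \text{ with }\lambda>0\qquad\text{on }\mathcal C.
\end{equation}

The Gaussian large deviation principle \cite{Bo} states that $\limsup\ep^2\log\PP(E)\le-\frac12\inf_E|z|^2$ for closed $E\subset X$, and that the reverse inequality holds for the $\liminf$ when $E$ is open. By \eqref{EL}, $M(bz^*)>H$ for $b$ slightly above $1$. Hence $\ep^2\log\PP(A)\to-r^2/2$.

Call an event \emph{negligible} if its probability is at most $e^{-c/\ep^2}\PP(A)$ for small $\ep$. Then
\begin{equation}\label{negl}
\text{every closed subset of $X$ disjoint from }\{|z|\le r\}\text{ is negligible.}
\end{equation}

We now describe $A$ near one pair $(s^*,z^*)\in\mathcal C$. If $t_A=t_B$, or if $g_t(s^*,z^*)\ne0$, all nearby maxima over $W$ occur at the endpoint $t^*$. In that situation we freeze $t$ and let $s$ stand for $x$ alone. In every case, then, $g_s(s^*,z^*)=0$.

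Put $n=z^*/r$, which is a filter by \eqref{EL}, and write $z=z'+\zeta n$ with $z'\perp n$. The implicit function theorem gives a smooth function $\psi(s,z')$ such that, near $(s^*,z^*)$, the quantities $g-H$ and $\zeta-\psi(s,z')$ have the same sign and comparable size. At $(s^*,0)$ we have $\psi=r$ and $D\psi=0$.

The cost $E(s,z')=\frac12(\psi^2+|z'|^2)$ has a local minimum at $(s^*,0)$, subject to at most a one-sided constraint on $t$. Its Hessian is
\[
\mathcal E(\nu,w)=\Psi(\nu,w)+|w|^2,\qquad \Psi=rD^2\psi(s^*,0),
\]
where $\nu$ is an increment of $s$. This form is nonnegative on a half-space, hence everywhere.

\begin{lemma}\label{l:crest}
Every crest is nondegenerate: at $(s^*,z^*)$, $\psi_{ss}$ is positive definite and $g_{ss}$ is negative definite.
\end{lemma}
\begin{proof}
On the directions $(\nu,w)$ with $w\perp n$ we have $D^2\psi=-D^2g/\langle\nabla g,n\rangle$. If $\mathcal E(\nu,0)=0$, nonnegativity puts $(\nu,0)$ in the kernel of $\mathcal E$. Then $\nu\cdot\nabla g_s$ is parallel to $n$, hence to $\nabla g$. Lemma~\ref{l:flow}(ii) gives $\nu=0$.
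\end{proof}

The form $\mathcal E$ is a compact perturbation of a coercive form, so its kernel is finite dimensional. Let $V$ be the space of $w$-components of the kernel. Its elements are filters, because the kernel equation expresses $\langle w,\cdot\rangle$ through $\Psi$, which is continuous on $X$. The space $V$ contains the directions of translation and phase rotation, and we allow it to be larger. Let $F$ be the space of vectors in $X$ orthogonal to $V$ and $n$. By Lemma~\ref{l:crest}, no nonzero kernel element has $w\in F$. Therefore
\begin{equation}\label{coer}
\mathcal E(\nu,w)\ge c(|\nu|^2+|w|^2)\qquad(w\in F\cap\HH).
\end{equation}

A \emph{chart} of small radius $\rho$ consists of
\[
W^*=\{s\in W:|s-s^*|_\infty\le\rho\},\qquad U=\{\|z-z^*\|<3\rho\},
\]
together with the functions $G(z)=\max_{W^*}g(\cdot,z)$ and $\phi(z')=\min_{W^*}\psi(\cdot,z')$. Constants attached to a single chart will not depend on $\rho$. Let $y$ be the orthogonal projection of $z$ onto $V$, so that $|y|\le C_1\rho$ on $U$.

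For $|y|\le C_1\rho$, minimize $E(s,y+w)$ over $s\in W^*$ and over $w$ in a fixed small $\HH$-ball of $F$. By \eqref{coer} this problem is strongly convex. Its minimizer $(s_y,w_y)$ is unique, is Lipschitz in $y$, and equals $(s^*,0)$ at $y=0$. Thus $w_y$ is interior for small $\rho$, and
\begin{equation}\label{opt}
\langle w_y,v\rangle+\psi D_{z'}\psi[v]=0\quad(v\in F),\qquad \psi_s\cdot(s-s_y)\ge0\quad(s\in W^*),
\end{equation}
with $\psi$ evaluated at $(s_y,y+w_y)$. In particular $w_y$ is a filter. Put
\[
\phi_y=\phi(y+w_y),\qquad a_y=y+w_y+\phi_yn,\qquad h=z-a_y.
\]
Then $G(a_y)=g(s_y,a_y)=H$. The field $a_y$ is the most likely trigger in the chart with the observed value of $y$, and $h$ is the deviation from it.

\section{Probability of Nearly Critical Wave Fields}

If the instanton is degenerate, we know neither the distribution of $y$ given $A$ nor the prefactor of $\PP(A)$. We avoid both by comparing probabilities at fixed $y$. Use coordinates $(\beta,\tau)\in F\times\mathbb R$ defined by
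\[
z'=y+w_y+\ep\beta,\qquad \zeta=\phi(z')+\ep^2\tau.
\]
On $U$, the quantity $G-H$ has the sign of $\tau$, and
\begin{equation}\label{comp}
c\ep^2|\tau|\le|G-H|\le C\ep^2|\tau|,\qquad \|h\|\le C(\ep\|\beta\|+\ep^2|\tau|)\le C\rho.
\end{equation}
Let $\xi_F$ be the projection of $\xi$ onto $F$. Put $\omega(\tau)=e^{-r\tau/2}$ for $\tau\ge0$ and $\omega(\tau)=e^{2r|\tau|}$ for $\tau<0$.

\begin{lemma}\label{l:slice}
There are a continuous quadratic form $q$ on $F$ and $\eta>0$ with $\EE e^{q(\xi_F)/2+3\eta\|\xi_F\|^2}<\infty$ such that, for small $\rho$ and $\ep$ and every measurable $f\ge0$,
\[
\EE[f(\beta,\tau);U]\le C\,\PP(A)\,\EE\int f(\xi_F,\tau)\,e^{q(\xi_F)/2+\eta\|\xi_F\|^2}\omega(\tau)\,d\tau.
\]
\end{lemma}
\begin{proof}
Condition on $y$ and apply the Cameron--Martin formula to the shift $w_y$. Relative to the law of $\xi_F$ times $d\tau$, the pair $(\beta,\tau)$ has local density
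\[
Z_y\exp\Big(-\frac{R(\ep\beta)}{\ep^2}-\phi(z')\tau-\frac{\ep^2\tau^2}2\Big),\qquad
Z_y=\frac{\ep}{\sqrt{2\pi}}e^{-(|w_y|^2+\phi_y^2)/2\ep^2},
\]
where $R=\min_{s\in W^*}R_s$ and
\[
R_s(v)=\langle w_y,v\rangle+\tfrac12\big(\psi(s,y+w_y+v)^2-\phi_y^2\big).
\]
Set $\nu=s-s_y$. Taylor's formula and \eqref{opt} give
\[
R_s(v)=\phi_y\psi_s\cdot\nu+\tfrac12\Psi(\nu,v)+O(\rho)(|\nu|^2+\|v\|^2),
\]
and the first term is nonnegative. Define $q(v)=-\min_\nu\Psi(\nu,v)$, which is finite by Lemma~\ref{l:crest}. Minimizing over $\nu$ for a lower bound, and taking $\nu=0$ for an upper bound, we obtain
\begin{equation}\label{R}
-\tfrac12q(v)-C\rho\|v\|^2\le R(v)\le C\|v\|^2.
\end{equation}

By \eqref{coer}, $q(v)\le(1-c)|v|^2$. The form $q+6\eta\|\cdot\|^2$ is continuous on $X$, so it is trace class on $F\cap\HH$. For small $\eta$ its eigenvalues $\lambda_j$ are below $1$. The stated expectation then equals $\prod(1-\lambda_j)^{-1/2}<\infty$.

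The region $\|\beta\|\le1$, $0\le\tau\le1$ lies in $A$. The upper bound in \eqref{R} therefore gives $\PP(A\mid y)\ge cZ_y$. The lower bound in \eqref{R}, with $r/2\le\phi\le2r$, shows that the density is at most $Z_ye^{q(\beta)/2+\eta\|\beta\|^2}\omega(\tau)$ for small $\rho$. Combine these two bounds and average over $y$.
\end{proof}

Together with \eqref{comp}, the lemma gives, for $0<\kappa\le1$,
\begin{align}
\EE[\|h\|^2;\,U,\ G\ge H]&\le C\ep^2\PP(A),\label{mom}\\
\EE[\|h\|^2;\,U,\ H-\kappa\ep^2\le G<H]&\le C\kappa\ep^2\PP(A).\label{thin}
\end{align}
It also controls the fields on which an approximation of $G$ could give the wrong answer. For any fixed $C_2$, if $\rho$ and $\delta$ are small and $\ep\le\rho$, then
\begin{equation}\label{layer}
\PP\big(U,\ |G-H|\le\delta(\|h\|+\ep)^2+C_2(\|h\|+\ep)^3\big)\le C(\delta+\ep)\PP(A).
\end{equation}
To see this, insert \eqref{comp}. The terms containing $\tau$ on the right of the inequality defining the event carry a factor $O(\rho)$ and can be absorbed on the left. This leaves
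\[
|\tau|\le C\delta(1+\|\beta\|)^2+C\ep(1+\|\beta\|)^3.
\]
Since $\ep(1+\|\beta\|)\le C\rho$, it follows that $\omega(\tau)\le Ce^{\eta\|\beta\|^2}$. Integrating in $\tau$ in Lemma~\ref{l:slice} proves \eqref{layer}.

Finally, choose a sufficiently small chart at each point of $\mathcal C$. Finitely many of the sets $\{|s-s^*|_\infty<\rho,\ \|z-z^*\|<\rho\}$ cover $\mathcal C$. Index them by $i=1,\dots,J$, with centers $z_i$ and radii $\rho_i$. Consider the fields that lie outside $\Omega$, or have $g(s,z)\ge H-\eta_0$ at some uncovered point $(s,z)$. They form a closed set, which by compactness misses $\{|z|\le r\}$ for small $\eta_0>0$. By \eqref{negl}, outside a negligible event,
\begin{equation}\label{cover}
M(z)\ge H-\eta_0\quad\Longrightarrow\quad \|z-z_i\|<\rho_i\ \text{ and }\ M(z)=G_i(z)\ \text{ for some }i.
\end{equation}

\section{Prediction of Extreme Events}

\subsection{Prediction by Quadratic Precursors}

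An extreme wave typically exceeds $H$ by only $O(\ep^2)$, while its initial field deviates from the trigger by $O(\ep)$. We therefore predict the future amplitude to second order in that deviation.

Fix $K_1$ so that $\|(1-\Pi_{K_1})z\|\le\frac12\min_i\rho_i$ whenever $|z|\le r$. For each chart, tabulate $s_y$, $a_y$ and the first two derivatives of $g$ at $(s_y,a_y)$, for $y$ in an $\ep$-net. This table has $O(\ep^{-\dim V})$ entries. Given a resolution $K$, the forecast performs the following steps in each chart.

\begin{enumerate}
\item \emph{Detect.} Continue only if $\|\Pi_{K_1}(z-z_i)\|<\rho_i$ and $|y|\le C_1\rho_i$.
\item \emph{Look up.} Take the entry $(s_0,a_0)$ at the net point nearest to $y$, and put $h_0=z-a_0$.
\item \emph{Test.} With all derivatives evaluated at $(s_0,a_0)$, compute
\begin{equation}\label{test}
\hat G=H+\langle\nabla g,h_0\rangle+\tfrac12D_z^2g[\Pi_Kh_0]
+\max_{s_0+\nu\in W^*}\Big\{\big(g_s+\langle\nabla g_s,h_0\rangle\big)\cdot\nu+\tfrac12\nu\cdot g_{ss}\nu\Big\}.
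\end{equation}
If $\hat G\ge H$, raise an alarm and report the maximizing point $\hat s=s_0+\nu$.
\end{enumerate}
The maximization is that of a concave quadratic in at most two variables. No evolution equation is solved at forecast time.

\begin{theorem}\label{t:main}
In each of the cases (a), (b), (c) there are $c,C,\ep_0>0$ with the following property. For all $m\ge1$ and $\ep<\ep_0$, a predictor of this form uses at most $m$ measurements and satisfies
\[
\FN+\FP\le C\big(\ep+e^{-cm^2}\big).
\]
For $L\ge1$, conditionally on $A$, one of the at most $J$ reported points lies within $L\ep^2$ of a point where $M$ is attained, with probability at least $1-C(\ep+e^{-cm^2}+1/L)$. Without the projection $\Pi_K$ in \eqref{test}, the terms $e^{-cm^2}$ are absent.
\end{theorem}

\begin{proof}
The scheme reads $O(K+K_1)$ Fourier coefficients and, in each chart, the vector $y$ and at most three tabulated filters. We may thus take $K\ge cm$ for large $m$. For bounded $m$, never raising an alarm satisfies the claim after enlarging $C$.

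By \eqref{negl}, the event $\|(1-\Pi_{K_1})z\|\ge\min_i\rho_i$ is negligible. Discard it, together with the exceptional event in \eqref{cover}. A field that passes Step 1 in chart $i$ then lies in $U_i$. Conversely, every field with $\|z-z_i\|<\rho_i$ passes Step 1.

Fix such a chart. Since $a_y$ is Lipschitz, $\|h_0\|\le\|h\|+C\ep$. Up to the projection $\Pi_K$, formula \eqref{test} maximizes the second-order Taylor polynomial of $g$ at $(s_0,a_0)$ over $s\in W^*$. By Lemma~\ref{l:crest}, both $g$ and this polynomial are uniformly concave in $s$. When $h_0=0$ both are maximized at $s_0$, so in general both maximizers lie within $C\|h_0\|$ of $s_0$. In that range the two functions differ by $O(\|h_0\|^3)$ and their $s$-gradients by $O(\|h_0\|^2)$. If $s(z)$ is the true maximizer, Lemma~\ref{l:flow}(i) gives
\begin{equation}\label{taylor}
|G-\hat G|\le Ce^{-cK^2}\|h_0\|^2+C\|h_0\|^3,\qquad |\hat s-s(z)|\le C\|h_0\|^2.
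\end{equation}

If $z\in A\setminus B$, then \eqref{cover} provides a chart with $G_i\ge H>\hat G_i$. If $z\in B\setminus A$, the chart that raised the alarm has $\hat G_i\ge H>G_i$. In both cases $|G_i-H|\le|G_i-\hat G_i|$. Summing \eqref{layer} over the charts gives
\[
\PP(A\triangle B)\le C(\ep+e^{-cm^2})\PP(A).
\]
Since $\PP(B)\ge\PP(A)-\PP(A\triangle B)$, this bounds both error rates.

The same estimate shows that, given $A$, the chart with $G_i=M$ raises an alarm except with probability $C(\ep+e^{-cm^2})$. The location bound now follows from \eqref{taylor}, \eqref{mom} and Markov's inequality.
\end{proof}

When the only degeneracy is the one forced by symmetry, the table has a single entry.

\begin{corollary}\label{c:one}
Suppose that $I$ is the whole circle, that the instantons form one orbit $\mathcal O$ under translation and phase rotation, that each has one crest, and that $\dim V=2$. Let $a_0\in\mathcal O$ maximize $\langle a_0,z\rangle$, which requires one convolution, and let $s_0$ be its crest. Raise an alarm if $\|\Pi_{K_1}(z-a_0)\|<\rho'$ and $\hat G\ge H$, with $W^*$ centered at $s_0$. For suitable fixed $\rho'$ and $K_1$, we have $\FN+\FP\le C(\ep+e^{-cK^2})$.
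\end{corollary}
\begin{proof}
Since there is one crest, the symmetries act freely on $\mathcal O$. For $z\in\mathcal O$ we have $\langle a,z\rangle=r^2-\frac12|a-z|^2$, so the maximum over $a\in\mathcal O$ is unique and nondegenerate. Hence $z\mapsto a_0$ is Lipschitz near $\mathcal O$ and fixes $\mathcal O$.

In each chart, $\mathcal O$ is a graph over $V$, and its points with their crests minimize $E$. So for $z$ close enough to $\mathcal O$, some chart has $G(z)=M(z)$ and $a_y\in\mathcal O$. In this chart $\|z-a_0\|\le C\|h\|$, and \eqref{taylor} holds.

Take $\rho'$ small and then $K_1$ large. By \eqref{negl}, up to negligible events every field in $A$ passes the detection step, and every field that passes is this close to $\mathcal O$. Apply \eqref{layer} as before.
\end{proof}

\subsection{Prediction by Gabor Projection and Group Identification}

A \emph{fixed bank} predictor reads a finite set of smooth filters that do not depend on $\ep$, and applies any decision rule, which may depend on $\ep$. This includes Gabor coefficients at any finite set of positions, scales and wavenumbers.

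A predictor is \emph{reversible} if $B$ is invariant under $z\mapsto\bar z$. This map sends $u_0(x)$ to $\bar u_0(-x)$, which is time reversal for both \eqref{nls} and \eqref{mnls}. Center $I$ at the origin. Both schemes of \cite{CS} are then reversible for any choice of scales and tables. Indeed, they use only the groups of $|u_0|$ or the modulus of a Gaussian average of $u_0$, and they treat $x$ and $-x$ alike.

\begin{theorem}\label{t:fixed}
The following hold for small $\ep$.
\begin{enumerate}
\item[(i)] In all three cases, a fixed bank predictor has $\max(\FN,\FP)\ge1-e^{-c/\ep^2}$, where $c>0$ depends on the bank.
\item[(ii)] In cases (a) and (b), if $\Delta\le2/3$ and $t_B<4\pi/\Delta^2$, every reversible predictor has $\max(\FN,\FP)\ge\frac12-e^{-c/\ep^2}$.
\end{enumerate}
\end{theorem}

For the domain of \cite{CS}, $\Delta=1/128$, and (ii) allows $t_B$ up to $2\times10^5$.

\begin{proof}
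(i) By \eqref{EL} and Lemma~\ref{l:flow}(iii), no instanton lies in the span of the bank. Normalize the component of each instanton orthogonal to this span. By compactness we obtain $b>0$ and finitely many unit filters $e_j$, orthogonal to the bank, such that every instanton has $\langle e_j,z^*\rangle>b$ for some $j$.

By \eqref{negl}, the event $A\cap\{\max_j\langle e_j,z\rangle\le b\}$ is negligible. Each $\langle e_j,z\rangle$ is normal with variance $\ep^2$ and independent of $B$. Hence
\[
\PP(A\cap B)\le e^{-c/\ep^2}\big(\PP(A)+\PP(B)\big).
\]
Divide by the larger of $\PP(A)$ and $\PP(B)$.

(ii) We first show that $z^*$ and $\bar z^*$ cannot both be instantons. Let $\varpi(k)=-k^2/8$ in case (a) and $\varpi(k)=-k^2/8+k^3/16$ in case (b). By \eqref{EL}, an instanton with crest $(x,t)$ satisfies
\[
z^*_k/\sqrt{S_k}=b\,e^{-i(kx-\varpi(k)t)}+o(1)\qquad(k\to\infty)
\]
for some complex $b\ne0$. In case (b) this is exact above the cutoff. In case (a) it is \eqref{pn} in Appendix~\ref{a:curv}.

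If $\bar z^*$ were an instanton with crest $(x',t')$, then $e^{i\varpi(k)(t+t')-ik(x+x')}$ would converge. Taking second differences of the phase in case (a) gives $\Delta^2(t+t')/4\in2\pi\mathbb Z$. Taking third differences in case (b) gives $3\Delta^3(t+t')/8\in2\pi\mathbb Z$. Both are excluded by the hypotheses.

Let $\tilde A$ be the image of $A$ under conjugation. By \eqref{negl}, $A\cap\tilde A$ is negligible. Conjugation preserves $\PP$ and $B$, so
\[
2\PP(A\cap B)=\PP(A\cap B)+\PP(\tilde A\cap B)\le\PP(B)+e^{-c/\ep^2}\PP(A).
\]
If $\FN\le\frac12$, then $\PP(B)\ge\frac12\PP(A)$, and therefore $\FP\ge\frac12-e^{-c/\ep^2}$.
\end{proof}

Part (ii) has a simple physical meaning. A reversible scheme cannot distinguish a group that is about to focus from one that has just defocused.

\subsection{Prediction by Arbitrary Adaptive Measurements}

We now allow any $m$ filters, each depending measurably on $\ep$ and on the earlier readings, followed by any decision rule. The obstruction is that the boundary of $A$ is curved in infinitely many directions. Appendix~\ref{a:curv} proves this in the following form.

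\begin{lemma}\label{l:curv}
In case (a), let $t_A=t_B=T$ with $\Delta^2T/\pi$ irrational. Each point of $\mathcal C$ has a neighborhood with the following property. For every $(s,z)$ in it and every $N\ge1$, the range of $\Pi_{CN}$ contains an $N$-dimensional real subspace on which $D_z^2g(s,z)[e]\ge e^{-CN^2}|e|^2$.
\end{lemma}

\begin{theorem}\label{t:lower}
Under the hypotheses of Lemma~\ref{l:curv}, for every $H>0$ there is $C$ such that, for all $m\ge1$ and $\ep<\ep_0(m)$, every predictor with $m$ adaptive measurements has
\[
\FN+\FP\ge e^{-Cm^2}.
\]
\end{theorem}

\begin{proof}
Choose the charts small enough for Lemma~\ref{l:curv} to apply at every $(s_y,a_y)$. Put
\[
N=m+2+\max_i\dim V_i,\qquad \kappa=e^{-CN^2},\qquad \Lambda=\{H-\kappa\ep^2\le M<H\},
\]
where $\kappa$ is the bound from that lemma.

\emph{The near misses have probability at least $c\kappa\PP(A)$.} By \eqref{cover}, some chart has $\PP(A\cap U)\ge c\PP(A)$. Consider the lines $z'+\zeta n$ that meet $A\cap U$. If the chart is small, then on each such line $M<H$ for $0\le\zeta\le r/2$, and $M$ is uniformly Lipschitz for $0\le\zeta\le2r$. Let $\zeta_0>r/2$ be the first positive $\zeta$ at which the line enters $A$. The interval $[\zeta_0-c\kappa\ep^2,\zeta_0)$ lies in $\Lambda$.

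If $d_0$ is the Gaussian density at $\zeta_0$, this interval has probability at least $c\kappa\ep^2d_0$. The half-line $[\zeta_0,\infty)$ has probability at most $\ep^2d_0/\zeta_0$. Integrating over the lines gives $\PP(\Lambda)\ge c\kappa\PP(A)$.

By \eqref{cover}, \eqref{thin} and Markov's inequality, there is $L$ independent of $m$ such that, in some chart,
\[
\Lambda'=\Lambda\cap U\cap\{G=M,\ \|h\|\le L\ep\}\quad\text{satisfies}\quad\PP(\Lambda')\ge c\kappa\PP(A).
\]

\emph{An unmeasured direction.} Reveal $y$ to the predictor. By Lemma~\ref{l:curv} we can choose a unit vector $e$ in the range of $\Pi_{CN}$ with $D_z^2g(s_y,a_y)[e]\ge\kappa$ that is orthogonal to $V$, to $a_y$ and to the $m$ filters used. We choose it as a measurable function of $y$ and the readings.

Moving $z$ along $e$ changes none of these data, so the forecast is constant on the line $z+\mathbb Re$. Conditioning successively on the readings shows that, given this line, the coordinate $\langle e,z\rangle$ is centered normal with variance $\ep^2$.

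Let $z\in\Lambda'$, and let $s\in W^*$ attain $G(z)$. Then $|s-s_y|\le C\ep$. For $2\ep\le b\le3\ep$ and small $\ep$,
\[
g(s,z+be)+g(s,z-be)\ge2(H-\kappa\ep^2)+\kappa b^2-C\ep^3\ge2H.
\]
So for each such $b$, one of $z\pm be$ lies in $A$. Also $|\langle e,z\rangle|=|\langle e,h\rangle|\le CN\ep$. Thus $A$ has conditional probability at least $e^{-CN^2}$ on every line that meets $\Lambda'$.

On such a line the predictor either errs on all of $\Lambda'$ or errs on all of $A$. Hence
\[
\PP(A\triangle B)\ge e^{-CN^2}\PP(\Lambda')\ge e^{-Cm^2}\PP(A).
\]
If $A\setminus B$ carries half of this probability, the bound on $\FN$ follows. Otherwise the bound on $\FP$ follows from $\PP(B)\le\PP(A)+\PP(B\setminus A)$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
Predictive scheme & Larger error rate as $\ep\to0$ & Theorem\\ \hline
Fixed Gabor bank & tends to $1$ & \ref{t:fixed}(i)\\
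Group identification & at least $\frac12-o(1)$ & \ref{t:fixed}(ii)\\
Any $m$ adaptive measurements (NLS) & at least $e^{-Cm^2}$ & \ref{t:lower}\\
Quadratic precursor, $m$ measurements & at most $C(\ep+e^{-cm^2})$ & \ref{t:main}\\
Quadratic precursor, untruncated & at most $C\ep$ & \ref{t:main}
\end{tabular}
\caption{Error rates, under the hypotheses of the respective theorems.}
\end{table}

\section{Discussion}

We have shown that the trigger of an extreme wave is low dimensional in a quantitative sense. For sufficiently rare events, $O(\sqrt{\log(1/\delta)})$ measurements bring both error rates below $\delta$, and this number does not grow as the event becomes rarer. For NLS and almost every lead time, this order is necessary. The filters must be matched to the dynamics: Gabor projection at a critical length scale does not suffice.

The results are asymptotic. Their constants are not explicit and depend on the domain and the window, and the exponent in Theorem~\ref{t:fixed}(i) is small when the bank nearly contains the instantons. We have run no simulations and claim no numerical error rate at the ratio $H/\ep=4$ used in \cite{CS}. We also assume exact measurements and exact precomputed tables.

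For the full MNLS, the restriction $H^2t_B\le c_0$ enters only through Lemma~\ref{l:flow}. Theorem~\ref{t:main} extends to any longer window on which that lemma holds. Measurement noise, directional seas, and a lower bound like Theorem~\ref{t:lower} for MNLS remain open.

\appendix
\section{Regularity of the Flow}\label{a:flow}

We prove Lemma~\ref{l:flow}. Let $\mathcal A_a$ be the algebra with norm $\sum e^{a|k|}|\hat u_k|$. By Cauchy--Schwarz, $z\mapsto u_0$ is bounded from $X$ to $\mathcal A_5$, and its restriction to $|k|>K$ has norm at most $Ce^{-cK^2}$. Smoothness of $u$ and part (i) thus follow from smooth dependence on data in $\mathcal A_5$.

In case (a), conservation of mass and energy gives a global flow, which is smooth in every Sobolev space $H^p$ with integer $p\ge1$. In case (b), the low modes solve a polynomial ODE that conserves mass, and the high modes evolve linearly. In both cases the linearized equation and its adjoint are bounded perturbations of unitary groups, so they can be solved in either time direction.

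In case (c), take $\Omega=\{\|u_0\|_{\mathcal A_5}<C_3H\}$ with $C_3=C_3(\sigma,\Delta)$ large enough to contain the required ball. The linear group is an isometry of each $\mathcal A_a$. After conjugating by it, the nonlinearity is a cubic polynomial in $(u,\bar u)$ that maps $\mathcal A_a$ to $\mathcal A_{a'}$ with norm at most $C/(a-a')$, for $0\le a'<a\le5$.

We apply the abstract Cauchy--Kovalevskaya theorem \cite{Ni}. For a vector field that vanishes at zero and has Lipschitz constant $L/(a-a')$ on a ball, it gives a unique solution for data in the ball of half the radius. The solution exists for $|t|\le c/L$, loses at most one unit of $a$, and is the uniform limit of the Picard iterates. Here $L=CH^2$. For small $c_0$ the solution therefore exists in $\mathcal A_4$ for $|t|\le2t_B$. Treating $u$ and $\bar u$ as independent complex variables shows that it depends analytically on the data. The same theorem solves the linearized and adjoint equations in either time direction, with the loss of one unit of $a$.

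In all three cases, smoothness in $t$ follows from the equation. Moreover, the values $v(t)$ of linearized solutions with trigonometric polynomial data are dense in $C^\infty$. Indeed, solve backward from any trigonometric polynomial, approximate the resulting data, and solve forward.

Let $\theta=\arg u(x,t)$. In terms of $v(t)$, the differentials of $g$, $g_x$ and $g_t$ are
\[
\Re(e^{-i\theta}v),\qquad \Re(e^{-i\theta}v_x)+\theta_x\Im(e^{-i\theta}v),\qquad \Re(e^{-i\theta}v_t)+\theta_t\Im(e^{-i\theta}v),
\]
evaluated at $x$, with $v_t$ given by the linearized equation. By density, a linear relation among them would hold for all smooth $v(t)$. Test on $\alpha e^{ikx}$ and take the supremum over $|\alpha|=1$. The three expressions grow like $1$, like $k$, and like $k^2$ (NLS) or $k^3$ (MNLS). So the relation is trivial, which proves (ii).

Finally, suppose that $\nabla g$ were the smooth filter given by an entire function $w$. Solving the adjoint equation forward from $w$ gives $w(t)\in L^2$ with $\Re\int\overline{w(t)}\,v(t)=\Re(e^{-i\theta}v(x,t))$ for all smooth $v(t)$. Point evaluation is not bounded on $L^2$, so this is impossible. This proves (iii).

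\section{Curvature at High Wavenumbers}\label{a:curv}

We prove Lemma~\ref{l:curv}. Write $s=(x_0,T)$ and $\theta=\arg u(x_0,T)$. For $z$ in a bounded subset of $X$, all derivatives of $u$ are bounded on $0\le t\le T$, and the estimates below are uniform. Errors in functions are measured in $\mathcal A_0$.

\paragraph{Linearized waves.}
The linearized equation is $v_t+\frac i8v_{xx}+i|u|^2v+\frac i2u^2\bar v=0$. Let $\mu$ be the conserved mean of $|u|^2$, let $\chi$ be the mean-zero primitive of $4(|u|^2-\mu)$, and put
\[
e_k=\exp i\big(kx+k^2t/8-\mu t+\chi/k\big).
\]
For $|\alpha|=1$ and large $|k|$, substituting $\alpha e_k$ leaves the residual
\[
\frac\alpha k\big(i\chi_t-\tfrac18\chi_{xx}\big)e^{i(kx+k^2t/8-\mu t)}+\tfrac i2\bar\alpha u^2\bar e_k+O(k^{-2}).
\]
Expand the smooth amplitudes in Fourier modes $l$, and integrate by parts in time in the free Duhamel integral. In the first term the mode $l=0$ is absent, and the frequency mismatch $|l(2k+l)|/8$ is at least $c|k|$ for $0<|l|\le|k|$. In the second term the mismatch is at least $k^2/8$. The remaining modes are smaller than any power of $1/|k|$.

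The Duhamel integral is therefore $O(k^{-2})$. By Gronwall's inequality, the solution with data $\alpha e_k(\cdot,0)+O(k^{-2})$ equals $\alpha e_k+O(k^{-2})$.

\paragraph{The adjoint.}
Define the complex-linear functional $P_t$ on $\mathcal A_0$ by $\Re P_t(v(t))=\Re(e^{-i\theta}v(x_0,T))$ for all linearized solutions $v$. It is bounded. The linearized equation shows that $e^{in^2t/8}P_t(e^{inx})$ and its time derivative are bounded uniformly in $n\in\Delta\mathbb Z$. The previous paragraph gives, for every $T$,
\begin{equation}\label{pn}
P_0(e^{inx})=e^{-i\theta-i\mu T}e^{i(nx_0+n^2T/8)}+O(1/|n|).
\end{equation}
Let $\Gamma_t$ be the real distribution
\[
\Gamma_t(f)=\frac1{2i}\Big(P_t(uf)-\overline{P_t(u\bar f)}\Big).
\]
Since $P_T(f)=e^{-i\theta}f(x_0)$, we have $\Gamma_T=0$. Since $iu$ solves the linearized equation, $\Gamma_t(1)=-\Re P_t(iu)=0$.

We claim that $\Gamma_0\ne0$. By \eqref{pn},
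\[
P_0(u_0e^{inx})=e^{in^2T/8}\Phi(n)+o(1),\qquad \Phi(n)=\sum_lc_le^{in(x_0+lT/4)},\qquad |c_l|=|\hat u_l(0)|.
\]
If $\Gamma_0=0$, then
\[
|\Phi(n)|^2=e^{-in^2T/4}\,\overline{\Phi(n)\Phi(-n)}+o(1).
\]
Average over $n=\Delta,2\Delta,\dots$. Since $\Delta^2T/\pi$ is irrational, the frequencies of $\Phi$ are distinct modulo $2\pi$, so the left side has mean $\sum|c_l|^2>0$. The right side has mean zero, by Weyl's equidistribution theorem for quadratic polynomials with irrational leading coefficient. This contradiction proves the claim.

Hence $\gamma=\Gamma_0(e^{-ijx})\ne0$ for some wavenumber $j>0$. Fix this $j$. By continuity, $|\gamma|\ge c$ near the given point of $\mathcal C$.

\paragraph{The second variation.}
The Hessian of $g$ is the sum of the nonnegative form $(\Im e^{-i\theta}v(x_0,T))^2/g$ and the form
\[
\mathcal B(v,v')=\int_0^T\Im P_t\big(\bar uvv'+2u\Re(v\bar v')\big)\,dt.
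\]
For $k\in[K,2K]$ and $K$ large, let $v_k^\alpha$ be the linearized solution with data $\Pi_{3K}(\alpha e_k(\cdot,0))$. It equals $\alpha e_k+O(K^{-2})$, so
\begin{equation}\label{Bkk}
\mathcal B(v_k^\alpha,v_{k'}^{\alpha'})=\int_0^T\Big[2\Re\big(\alpha\bar\alpha'\Gamma_t(e_k\bar e_{k'})\big)+\Im\big(\alpha\alpha'P_t(\bar ue_ke_{k'})\big)\Big]dt+O(K^{-2}).
\end{equation}
Each term is built from integrals $\int_0^TP_t(be^{inx+ipt/8})\,dt$, where $b(x,t)$ is uniformly smooth and $(n,p)$ is $\pm(k-k',k^2-k'^2)$ or $(k+k',k^2+k'^2)$. The corresponding values of $p-n^2$ are $2k'(k-k')$, $-2k(k-k')$ and $-2kk'$.

If $n\ne0$, a Fourier mode $|l|\le K^{1/3}$ of $b$ has $|p-(n+l)^2|\ge\frac12|p-n^2|$. The other modes are smaller than any power of $1/K$. One integration by parts then shows that the second term of \eqref{Bkk} contributes $O(K^{-2})$, and that
\begin{equation}\label{entries}
|\mathcal B(v_k^\alpha,v_{k'}^{\alpha'})|\le\frac C{K|k-k'|}\quad(k\ne k'),\qquad |\mathcal B(v_k^\alpha,v_k^{\alpha'})|\le\frac C{K^2}.
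\end{equation}
The last bound uses $\Gamma_t(1)=0$.

For $k'=k+j$ we have $e_k\bar e_{k+j}=e^{-ijx-i(2kj+j^2)t/8}+O(K^{-2})$. The function $\Gamma_t(e^{-ijx})$ is smooth in $t$ and vanishes at $T$. Two integrations by parts give
\[
\mathcal B(v_k^\alpha,v_{k+j}^1)=\Re\frac{8\alpha\gamma}{ikj}+O(K^{-2}).
\]
Fix $\alpha$ so that the leading term equals $8|\gamma|/(kj)$.

\paragraph{A large positive subspace.}
Choose $d\ge cK$ disjoint pairs $\{k,k+j\}$ in $[K,2K]$, and put $f_k=v_k^\alpha+v_{k+j}^1$. The $d\times d$ matrix $\mathcal B(f_k,f_{k'})$ has diagonal entries at least $c/K$, so its trace is at least some $c_1>0$. By \eqref{entries}, the sum of its squared entries is at most $C/K$.

The eigenvalues below $c_1/(2d)$ contribute at most $c_1/2$ to the trace. By Cauchy--Schwarz, there are therefore at least $cK$ eigenvalues that are at least $c_1/(2d)\ge c/K$.

For a real vector $b$ in their spectral subspace, the Hessian of $g$ in the direction $\sum b_kf_k$ is at least $c|b|^2/K$. The initial data of this solution have wavenumbers at most $3K$ and $\mathcal A_0$-norm at most $C\sqrt K|b|$. They thus correspond to a vector $e$ with $|e|\le e^{CK^2}|b|$. Positivity makes $b\mapsto e$ injective on this subspace. Taking $K$ to be a large constant multiple of $N$ proves the lemma.

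\end{document}
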